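\documentclass{amsart}
\usepackage{fullpage,amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{alg}{Algorithm}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\pa}{pa}
\DeclareMathOperator{\clip}{clip}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}

\begin{document}
\title{Nonparametric causal structure learning with some hidden variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show how to learn the Markov equivalence class of a sparse directed acyclic graph on $p$
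variables when hidden variables act on them through unknown mechanisms that need be neither
linear nor additive. We ask that the conditional probabilities of small sets of observed variables,
viewed as functions of the hidden ones, have approximate rank $k$. This covers $k$ latent classes,
and broad families of models with $h$ hidden variables for which $k$ is polynomial in $h$.
For weakly dependent and strongly faithful networks, a convex regression followed by the PC
algorithm recovers the equivalence class outside $O(k)$ nodes, from $O(k\log p)$ samples and in
time polynomial in $p$ and $k$. No assumption is made on the strength or the spread of the
confounding, and the order of the exceptional set is optimal. When the confounding is spread out,
recovery is exact. For latent classes it suffices that any two classes differ on
$\mathrm{poly}(k)$ variables, a requirement that efficient statistical query algorithms cannot
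avoid. The same procedure estimates total causal effects.
\end{abstract}
\maketitle

\section{Introduction}

Causal directed acyclic graphs (DAGs) can be learned from observational data, up to Markov
equivalence, if every common cause of the measured variables is itself measured \cite{SGS}.
Large datasets seldom meet this requirement. A batch, a cell type or a subpopulation can affect
most of the variables at once. Algorithms that allow for arbitrary hidden variables \cite{Colombo}
then return an almost complete graph with few orientations. Frot, Nandy and Maathuis \cite{FNM}
showed that much more can be learned if the hidden variables are few. In a linear model they add a
low-rank term to a sparse precision matrix, and this term can be removed \cite{CPW}.

Here we ask whether a few hidden variables can also be removed when the causal mechanisms are
unknown. There are two reasons to ask.

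First, confounders often do more than shift the observed variables. A cell type may change the
strength or the sign of a regulatory effect, and discrete data have no additive noise. There is then
nothing to subtract from the data, and the graph cannot be read from a precision matrix.

Second, the known ways out of linearity are costly. One either keeps the confounding additive and
assumes that it dominates the spectrum of the data \cite{DeCAM}, or assumes $k$ latent classes and
solves mixture problems at a cost exponential in $k$ \cite{Gordon,Mazaheri}. It is therefore unclear
whether the approach of \cite{FNM} rests on a property of linear models or on a general principle.

We suggest a two-stage procedure which shows that the principle is general. In the first stage, the
indicator of each configuration of a few variables is regressed on other such indicators, with
coefficients that are forced to be spread over many variables. A spread-out combination is almost a
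function of the hidden variables alone. So the regression can pick up confounding, but it cannot
pick up a causal effect. Conversely, a determinant argument shows that confounding of rank $k$ can
escape the regression at only $O(k)$ nodes. In the second stage, the fitted values yield conditional
independence tests given the hidden variables, and these are passed to the PC algorithm.

With the in-degree, the edge strength and the level of dependence held fixed, this procedure recovers
the equivalence class outside $O(k)$ nodes from $O(k\log p)$ samples, however strong or localised the
confounding is (Theorem \ref{thm1}). The exponent of $p$ in its running time is an absolute constant.
Recovery is exact under an incoherence condition. With one more step, it is also exact when distinct
values of the hidden variables differ on a number of observed variables that does not grow with $p$
(Theorem \ref{thm2}). We then obtain total causal effects (Corollary \ref{cor}) and lower bounds
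(Theorem \ref{thm3}). Finally, we apply the results to latent classes, and to nonlinear factor models
whose number of hidden variables may grow as a power of $p$.

\section{Preliminaries}

\subsection{Graphical Models Terminology}
Let $\G$ be a DAG on $[p]=\{1,\dots,p\}$ and let $\pa(i)$ be the set of parents of $i$. A triple
$(i,l,j)$ is \emph{unshielded} if $l$ is adjacent to $i$ and $j$ while $i$ and $j$ are not adjacent.
It is a \emph{v-structure} if in addition $i\to l\leftarrow j$. Two DAGs are Markov equivalent if and
only if they have the same adjacencies and v-structures \cite{VP}. The equivalence class is
represented by a completed partially directed acyclic graph (CPDAG), which is computed from the
adjacencies and v-structures in polynomial time \cite{Meek}.

Our estimators output an undirected graph together with a list of v-structures. We call an output
\emph{correct outside} $B\subseteq[p]$ if it agrees with $\G$ on all adjacencies and v-structures whose
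nodes lie outside $B$. It then determines the CPDAG of the subgraph induced on $[p]\setminus B$.
If $B=\emptyset$ we say that it \emph{recovers the CPDAG}.

\subsection{Background on Conditional Dependence}
Let $A$ take values in $[q]$, let $\mathbf{e}_A\in\mathbb{R}^q$ be the corresponding unit vector, and
let $Z$ be any random element. The \emph{Brier risk} of a predictor $g(Z)$ with values in the
probability simplex is $\E\|\mathbf{e}_A-g(Z)\|_2^2$. It is minimised by $\Prob(A=\cdot\mid Z)$. When a
further variable $Z'$ becomes available, the minimal risk decreases by
\[
\E\,\|\Prob(A=\cdot\mid Z,Z')-\Prob(A=\cdot\mid Z)\|_2^2 .
\]
This vanishes if and only if $A$ and $Z'$ are independent given $Z$. It will play the role that squared
partial correlations play in linear models.

\section{Problem Statement and Suggested Work}

\subsection{Setup and Notations}
The hidden variable $H$ and the observed variables $X_1,\dots,X_p$ take values in standard Borel
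spaces. First $H$ is drawn from an arbitrary law. Then, in a topological order of a DAG $\G$ with
in-degree at most $d\ge1$, each $X_v$ is drawn from an arbitrary Markov kernel:
\begin{equation}\label{model}
X_v\sim K_v(\,\cdot\mid X_{\pa(v)},H).
\end{equation}
Interventions on observed variables do not affect $H$. We are given $n$ independent copies of $X$.
The estimators only use $Y=(Y_1,\dots,Y_p)$, where $Y_v\in[q]$, $q\ge2$, is a fixed function of $X_v$.
For discrete data $Y=X$, and for continuous data $Y_v$ is a bin label. We set
\[
V(i\mid S)=\E\|\mathbf{e}_{Y_i}-\Prob(Y_i=\cdot\mid Y_S,H)\|_2^2,\qquad
\Delta(i,j\mid S)=V(i\mid S)-V(i\mid S\cup\{j\}).
\]
Thus $\Delta$ measures dependence \emph{given the hidden variable}, and cannot be computed directly.

Let $s=d+2$. A \emph{feature} is an indicator $f=\one\{Y_U=y_U\}$ with $1\le|U|\le s$, and
$\supp f=U$ is its support. We write
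\[
m_f(H)=\E[f\mid H].
\]
These functions of $H$ replace the factor loadings of a linear model. We write $\|\cdot\|$ for the norm
of $L^2(H)$, and $\clip(x)=\min\{1,\max\{0,x\}\}$. The letter $C$ denotes absolute constants.

The assumptions below involve an edge strength $\lambda\in(0,1]$ and a dependence level $\rho\ge1$.
We abbreviate
\begin{equation}\label{const}
Q=\frac{\rho q^s}{\lambda},\qquad \tau=\frac{\lambda}{200\,q^s},\qquad
\eps=\frac{\lambda^2}{20000\,q^{2s}},\qquad M=\frac{3q^2\rho}{\lambda}.
\end{equation}
None of these quantities depends on $p$, on $n$ or on the complexity of $H$.

\subsection{Suggested Estimators}
A \emph{dictionary} $\D$ is a set of features. For $\beta\in\mathbb{R}^{\D}$, let
$F_\beta=\sum_{g\in\D}\beta_g\,g$ and let $\ell_v(\beta)=\sum_{g:\,v\in\supp g}|\beta_g|$ be the weight
that $\beta$ places on variable $v$. The spread-out coefficient vectors form the convex set
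\[
\B(\D;R,\eta)=\Big\{\beta\in\mathbb{R}^{\D}:\ \|\beta\|_1\le R,\ \ \sum_{v=1}^p\ell_v(\beta)^2\le\eta\Big\}.
\]
Let $\varphi(x)=\int_0^x\clip(t)\,dt$. To \emph{fit} a feature $f$ on a sample with empirical mean
$\hat\E$, we solve
\begin{equation}\label{reg}
\hat\beta_f\in\operatorname*{arg\,min}_{\beta\in\B(\D;R,\eta)}\hat\E\,[\varphi(F_\beta)-fF_\beta],
\qquad G_f=\clip(F_{\hat\beta_f}).
\end{equation}
This is a convex program. The random variable $G_f$ is our estimate of $m_f(H)$.

Given such estimates, we predict $Y_i$ from $Y_S$ by the probability vector
\begin{equation}\label{pred}
\hat g_{i\mid S}(y)=\frac{G_{y,Y_S}+\tau}{\sum_{y'\in[q]}G_{y',Y_S}+q\tau},\qquad y\in[q],
\end{equation}
where $G_{y,y_S}$ is the estimate for the feature $\one\{Y_i=y,Y_S=y_S\}$. Let $\hat V(i\mid S)$ be the
empirical Brier risk of $\hat g_{i\mid S}$ on a fresh sample, and let
$\hat\Delta(i,j\mid S)=\hat V(i\mid S)-\hat V(i\mid S\cup\{j\})$.

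\begin{alg}\label{alg1}
Split the sample into four equal folds and let $\eta=\eps^4/(64\rho)$. The radius $R$ is an input.
\begin{enumerate}
\item Let $\D_1$ consist of the features whose support has size at most two. Fit each $f\in\D_1$ on
fold 1 with dictionary $\D_1$, and compute all $\hat\Delta(i,j\mid\emptyset)$ on fold 2.
\item Join $i$ and $j$ if $\hat\Delta(i,j\mid\emptyset)$ and $\hat\Delta(j,i\mid\emptyset)$ are both at
least $\lambda/2$. Then delete all edges at the nodes that have more than $M$ neighbours. Let $\N(i)$
be the set of remaining neighbours of $i$. Record $\emptyset$ as the separating set of each
non-adjacent pair.
\item Let $\D_2$ consist of $\D_1$ and of the features supported in some $\{i\}\cup\N(i)$. Fit each
$f\in\D_2$ on fold 3 with dictionary $\D_2$.
\item For all $i$, $j\in\N(i)$ and $S\subseteq\N(i)\setminus\{j\}$ with $|S|\le d$, compute
$\hat\Delta(i,j\mid S)$ on fold 4. If it is below $\lambda/2$, delete the edge between $i$ and $j$ and
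record $S$ as their separating set. The sets $\N(i)$ are not updated.
\item Declare an unshielded triple $(i,l,j)$ a v-structure if $l$ is not in the separating set of $i,j$.
\end{enumerate}
\end{alg}

The dictionaries have at most $Cp^2q^2+p\,(q(M+1)+1)^s$ elements, and \eqref{reg} need only be solved to
accuracy $\eps^2/16$. For $R\le n$, the running time is therefore at most $(npQ^d)^C$.

The second estimator turns the fitted values into a discrete label $Z$ that stands in for $H$. Its tuning
parameters $R,\eta,\zeta,n_1$ are given in \eqref{tuning}, $\gamma$ is a separation level, and $\alpha$ is
the permitted error probability.

\begin{alg}\label{alg2}
Use a fresh fold, of size proportional to $n$, each time that data are needed.
\begin{enumerate}
\item Let $\D_0$ consist of the features supported on one variable. Fit each $f\in\D_0$ with dictionary
$\D_0$, and call the result $\Phi_f$. For $J\subseteq\D_0$ let
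$D_J(Y,Y')=\max_{f\in J}|\Phi_f(Y)-\Phi_f(Y')|$, with $D_\emptyset=0$.
\item Group a fold into disjoint pairs $(Y,Y')$ and start with $J=\emptyset$. While there is an
$f\in\D_0$ such that a fraction at least $\zeta$ of the pairs satisfy
$D_J(Y,Y')<\gamma/2\le|\Phi_f(Y)-\Phi_f(Y')|$, add $f$ to $J$.
\item Take $\lceil\log_2(10/\alpha)\rceil$ lists of $n_1$ observations each. Keep the list that leaves the
smallest fraction of a fresh fold at $D_J$-distance more than $\gamma/8$ from all its members. Call its
members the centres.
\item To label an observation, draw an independent radius uniformly from $[\gamma/8,\gamma/5]$. Let $Z$ be
the index of the first centre within this $D_J$-distance, and let $Z=0$ if there is none.
\item For any feature $f$, let $G_f$ be the mean of $f$ over the observations of a fresh fold that have the
same label (zero if there are none). Run Algorithm \ref{alg1} with these $G_f$ in place of \eqref{reg}.
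\end{enumerate}
\end{alg}

\subsection{Previous Work}
\emph{Linear and additive models.} The estimator of \cite{FNM} assumes a linear model, possibly after
marginal transformations. Its guarantee needs $n\ge2p$, incoherence, and a lower bound on the non-zero
eigenvalues of the low-rank term. Shah et al.\ \cite{RSVP} treat linear factor models with $p\gg n$, and Wang
and Shah \cite{WS} allow a parametric nonlinear response. Agrawal et al.\ \cite{DeCAM} learn a causal order in
additive models with Gaussian noise. They represent the confounding in a finite basis of functions of $H$,
which is the precursor of our assumption (A3), and require the associated eigenvalues to be of order $p$.

\emph{Latent classes.} Anandkumar et al.\ \cite{AHHK} learn mixtures of undirected models under rank
conditions. Gordon et al.\ \cite{Gordon} identify a mixture of $k$ Bayesian networks on a known graph by
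reduction to mixtures of product distributions, for which the algorithms they use are exponential in $k$.
The closest result to Theorem \ref{thm2} is that of Mazaheri et al.\ \cite{Mazaheri}. They show that the CPDAG
is generically identifiable under $k$ latent classes. For maximum degree $d'$, their algorithm uses
$p^{O(d'^2\log k)}$ non-negative rank tests and an oracle for mixtures of products. They need far fewer
variables than we do, and no weak dependence. On the other hand, our bounds are finite-sample, are polynomial
in $k$, and extend to continuous $H$.

\emph{Adjustment with many proxies.} That weights diluted over many controls average out idiosyncratic noise
is well known for synthetic controls in linear factor models \cite{Ferman,SDID}. A related observation is made in
\cite{GKS} for the multiple-cause problem of \cite{WB}. Our constraint set is modelled on this idea. Feng
\cite{Feng} estimates a designated treatment effect in a nonlinear factor model of fixed dimension by matching
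and local principal components, assuming that the proxies are informative about the confounders.

Several tools are also borrowed. The loss in \eqref{reg} is a matching loss \cite{AHW}. The determinant argument
in Lemma \ref{lem:greedy} comes from the analysis of bandit algorithms \cite{SKKS,APS}. The random radius in
Algorithm \ref{alg2} is from \cite{CKR}, and the coupling in Proposition \ref{prop} is standard \cite{CCKR}.
To our knowledge, no earlier method recovers the CPDAG under non-additive, nonparametric confounding with time
and sample size polynomial in the number of latent classes or hidden variables.

\section{Theoretical Results}

All bounds are non-asymptotic, and $\alpha\in(0,1/2)$ is arbitrary. Proofs are in Appendix \ref{app}.

\begin{theorem}\label{thm1}
Assume that the data are generated by \eqref{model} and that (A1) and (A2) given below hold.
\begin{enumerate}
\item[(a)] Assume (A3) with rank $k$, and run Algorithm \ref{alg1} with $R=8\sqrt k/\eps$. If
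$n\ge Q^Ck\log(p/\alpha)$, then with probability at least $1-\alpha$ the output is correct outside a set $B$
with
\[
|B|\le Q^C k .
\]
\item[(b)] Assume instead (A4) with radius $R\ge1$, and run Algorithm \ref{alg1} with this radius. If
$n\ge Q^CR^2\log(p/\alpha)$, then with probability at least $1-\alpha$ it recovers the CPDAG.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm2}
Assume that the data are generated by \eqref{model} and that (A1), (A2) and (A5) hold. There are numbers
$b_0,n_0$, depending only on $d,q,\lambda,\rho,\gamma$ and the function $\kappa$, such that if $b\ge b_0$ and
$n\ge n_0\log(p/\alpha)$, then Algorithm \ref{alg2} recovers the CPDAG with probability at least $1-\alpha$, in time
$(npQ^d)^C$. If $H$ takes at most $k$ values, then $b_0$ and $n_0$ are at most $(Qk/\gamma)^C$.
\end{theorem}

The assumptions are as follows.
\begin{description}
\item[(A1)] (Restricted strong faithfulness) If $j\notin\pa(i)\cup\{i\}$ is not a descendant of $i$, then
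$\Delta(i,j\mid\pa(i))\le\lambda/4$. For $S\subseteq[p]\setminus\{i,j\}$ with $|S|\le d$, we have
$\Delta(i,j\mid S)\ge\lambda$ in each of three cases: $i$ and $j$ are adjacent; $(i,l,j)$ is a v-structure for some
$l\in S$; $(i,l,j)$ is unshielded and not a v-structure for some $l\notin S$.
\item[(A2)] (Weak dependence given $H$) There is a symmetric non-negative matrix $(c_{uv})$ with row sums at most
$\rho$ such that, almost surely,
$|\Cov(f,g\mid H)|\le\sum_{u\in\supp f}\sum_{v\in\supp g}c_{uv}$ for all features $f,g$.
\item[(A3)] (Approximate rank) For every collection of features with pairwise disjoint supports, there is a subspace
of $L^2(H)$ of dimension at most $k$ that lies within distance $\eps/4$ of each of their functions $m_f$.
\item[(A4)] (Incoherence) For every feature $f$ there is $\beta\in\B(\D_1;R,\eps^4/(64\rho))$ with
$\|m_f-\sum_g\beta_gm_g\|\le\eps/2$.
\item[(A5)] (Separation) Let $\dist(a,a')=\max_f|m_f(a)-m_f(a')|$. For each $r>0$, the range of $H$ can be partitioned
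into at most $\kappa(r)<\infty$ measurable cells of diameter at most $r$. Moreover, for some $\gamma\in(0,1]$: whenever
$\dist(a,a')>\eps/10$, at least $b$ variables $v$ satisfy
$\max_y|\Prob(Y_v=y\mid H=a)-\Prob(Y_v=y\mid H=a')|\ge\gamma$.
\end{description}

Assumption (A1) concerns the problem in which $H$ is observed. It is the usual condition for uniform consistency of
the PC algorithm, restricted to adjacencies and unshielded triples \cite{RSZ,URBY}. When $Y=X$, its first part holds
with $0$ in place of $\lambda/4$. The slack accommodates continuous data. Suppose that $X_v\in[0,1]$ is cut into $q$
equal bins and that the kernels are $L$-Lipschitz in total variation with respect to the sup-norm of the parents.
Then the two conditional laws compared by $\Delta(i,j\mid\pa(i))$ are averages of $K_i$ over the same cell of
parent values, so $\Delta(i,j\mid\pa(i))\le2L^2/q^2$. For a dependent pair with regular conditional densities, $\Delta$
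is of order $1/q$.

Assumption (A2) is the counterpart of the bound on the conditional covariance matrix in \cite{FNM}. It places no limit
on the dependence created by $H$. Assumption (A3) expresses that the hidden variables are few, and it is the only
assumption on the confounding in Theorem \ref{thm1}(a). Both are derived from conditions on the mechanisms in Section
\ref{sec:appl}.

Assumption (A4) is the counterpart of incoherence. Suppose that all $m_f$ lie in a finite-dimensional subspace $E$, and
that indicators $g_1,\dots,g_t$ of distinct variables satisfy $\sum_l\langle m_{g_l},x\rangle^2\ge\Lambda\|x\|^2$ on $E$,
with $\Lambda\ge64\rho/\eps^4$. The minimum-norm representation of $m_f$ has $\|\beta\|_2^2\le1/\Lambda$, so (A4) holds with
$R^2=\max\{1,t/\Lambda\}$. Theorem \ref{thm1}(b) then needs $O(\log p)$ samples in the pervasive regime $\Lambda\asymp p$, and
$O(p\log p)$ samples when $\Lambda$ is only a large constant.

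Assumption (A5) involves no linear structure and no lower bound on class probabilities. It says that a change in $H$
which matters anywhere is visible in $b$ places. These places are unknown, may depend on $a$ and $a'$, and may be a
vanishing fraction of the variables.

The predictors \eqref{pred} also estimate propensity scores given $H$, and hence total causal effects.

\begin{corollary}\label{cor}
Let $Y=X$ and work on the event constructed in the proof of Theorem \ref{thm1} or \ref{thm2}, with $B=\emptyset$ in the
cases of exact recovery. Let $i\notin B$ and suppose that $K_i(x\mid\cdot,\cdot)\ge\vartheta>0$. Then for every function
$\psi:[q]^p\to[0,1]$,
\[
\left|\E\left[\frac{\one\{X_i=x\}\,\psi(X)}{\max\{\hat g_{i\mid\pa(i)}(x),\vartheta\}}\right]
-\E[\psi(X)\mid do(X_i=x)]\right|\le\frac{\lambda}{50\,\vartheta^2},
\]
where the first expectation is over a new observation.
\end{corollary}

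The first expectation is estimated by a sample mean. Computing it for each parent set allowed by the CPDAG gives a
nonparametric version of IDA \cite{IDA}. The error can be made as small as desired by using a smaller $\lambda$,
provided (A3), (A4) or (A5) holds for the corresponding $\eps$.

Our last result shows which features of these theorems are unavoidable. A \emph{statistical query algorithm} with
tolerance $t$ accesses the data only by adaptively choosing functions $\phi$ with $|\phi|\le1$ and receiving an
arbitrary number within $t$ of $\E\phi(X)$ \cite{Kearns}.

\begin{theorem}\label{thm3}
Consider models with $p$ even, $q=2$ and $d=1$ that satisfy (A1) and (A2) with $\lambda=1/32$ and $\rho=1$.
\begin{enumerate}
\item[(a)] Let $k=2m+1\le p$. For every estimator and every $n$, there is a model satisfying (A3) with rank $k$ in which,
with probability at least $1/2$, every set outside which the output is correct has at least $(k-1)/4$ nodes.
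\item[(b)] Let $n\le\sqrt k/2$. For every estimator there is a model with at most $k$ latent classes in which, with
probability at least $7/16$, every such set has at least $p/4$ nodes.
\item[(c)] Fix an integer $w\ge1$ and a sufficiently large power of two $k$. For all large $p$, no statistical query
algorithm with $p^{w/4}$ queries and tolerance $p^{-w/4}$ recovers the CPDAG with probability $2/3$ in all models with at
most $k$ latent classes that satisfy (A5) with $\gamma=1/2$ and $b=k^{1/w}/8$.
\end{enumerate}
\end{theorem}

So the exceptional set in Theorem \ref{thm1}(a) has the optimal order in $k$, and its sample size must be polynomial in
$k$. For statistical query algorithms whose complexity is a fixed power of $p$, the number $b_0$ in Theorem \ref{thm2}
must be at least a power of $k$.

\section{Applications}\label{sec:appl}

We now give conditions on the mechanisms under which the theorems apply. For $u\in\pa(v)$, let $W_{vu}$ be the supremum of
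the total variation distance between $K_v(\cdot\mid x,a)$ and $K_v(\cdot\mid x',a)$, over all $a$ and all $x,x'$ that differ
only at $u$. Otherwise let $W_{vu}=0$. Then $D=(I-W)^{-1}=\sum_{l\ge0}W^l$ bounds the total influence of one variable on
another. Its row and column sums are bounded if $\G$ has bounded degree and depth, whatever the mechanisms. They are also
bounded at any depth if the row and column sums of $W$ stay away from one from below. Lipschitz continuity of kernels always
refers to total variation, uniformly in the values of the parents.

\begin{proposition}\label{prop}
Suppose that the row and column sums of $D$ are at most $\rho_0$. Then (A2) holds with $\rho=\rho_0^2$. Moreover:
\begin{enumerate}
\item[(i)] If $H$ takes $k$ values, then (A3) holds with rank $k$, and $\kappa(r)\le k$.
\item[(ii)] If $H$ has any law on $[0,1]^h$ and the kernels are $L$-Lipschitz in $H$ for the sup-norm, then
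$\kappa(r)\le\lceil s\rho_0L/r\rceil^h$ and (A3) holds with rank $\kappa(\eps/4)$.
\item[(iii)] If $H\sim N(0,I_h)$ and the kernels are $L$-Lipschitz in $H$ for the Euclidean norm, then (A3) holds with rank
$(h+1)^\ell$, where $\ell=\lceil(4s\rho_0L/\eps)^2\rceil$.
\item[(iv)] Let $H$ have any law on $\mathbb{R}^h$. Suppose that each $K_v$ depends on $H$ only through $r$ linear indices
$\Gamma_vH\in[-1,1]^r$, and is $L$-Lipschitz on this cube for the sup-norm. Then (A3) holds with rank $(h+1)^\ell$, where
$\ell$ depends only on $r,d,\rho_0,L$ and $\eps$.
\end{enumerate}
\end{proposition}

\subsection{Application 1: Latent Classes and Smooth Factors}
Consider a mixture of $k$ Bayesian networks as in (i) that satisfies (A1). By Theorem \ref{thm1}, all but $O(k)$ nodes are
learned from $O(k\log p)$ samples with no condition on how the components differ. This includes mixtures whose parameters are
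not identifiable. By Theorem \ref{thm2}, the whole CPDAG is learned in time polynomial in $k$ and $p$ once any two components
differ by $\gamma$ on $\mathrm{poly}(k/\gamma)$ variables. By (ii), exact recovery from $O(\log p)$ samples extends to a fixed
number of continuous hidden variables that enter the mechanisms in an arbitrary Lipschitz manner and satisfy (A5).

\subsection{Application 2: Many Hidden Variables}
In (iii) and (iv) the rank is polynomial in $h$. In (iv) the hidden variables may be discrete or continuous and arbitrarily
dependent, the loadings may be dense or sparse, and the indices may interact with the parents through unknown link functions.
With the other parameters fixed, Theorem \ref{thm1} recovers all but $h^{O(1)}$ nodes from $h^{O(1)}\log p$ samples in
polynomial time. In particular there is $c>0$ such that, with $h=p^c$ hidden variables, $O(\sqrt p\log p)$ samples suffice to
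recover the equivalence class outside $O(\sqrt p)$ nodes.

\section{Discussion}

We showed that confounding of low rank can be removed without a model for the mechanisms. The linear decomposition of
\cite{CPW,FNM} is replaced by two facts: spread-out statistics are almost functions of the hidden variables, and only $O(k)$
nodes can see a part of the hidden variables that the other nodes do not reveal.

The results have limitations. The polynomials in $Q$ have large degree, the exponent $\ell$ in Proposition \ref{prop} is
large, and the estimators take bounds on $d,\lambda,\rho$ and on the complexity of $H$ as inputs. We have not studied their
numerical performance. Strong faithfulness remains a restrictive assumption \cite{URBY}. The set $B$ in Theorem
\ref{thm1}(a) is not output, and the example behind Theorem \ref{thm3}(a) shows that it cannot be located in general. The
optimal exponent of $k$ in the sample size is only known to lie between $1/2$ and $1$. Our theorems also do not contain
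those of \cite{FNM}, where linearity allows $h$ to be nearly of order $p$.

Finally, Lemmas \ref{lem:var}--\ref{lem:test} never use the graph. Under (A2) and (A4) they estimate every
$\Delta(i,j\mid S)$ with $|S|\le d$, whatever the conditional law of $X$ given $H$. The same tests can therefore be passed to
FCI-type algorithms \cite{Colombo} when local confounders are present in addition to $H$.

\appendix
\section{Proofs}\label{app}

Expectations of fitted quantities are taken over a new observation, with the training folds held fixed.

\subsection{The Regression Step}
For $e\in(0,1]$, call $f$ \emph{$e$-representable} in $\D$ if $\|m_f-\sum_g\beta_gm_g\|\le e/2$ for some
$\beta\in\B(\D;R,\eta)$.

\begin{lemma}\label{lem:var}
Under (A2), $\Var(F_\beta\mid H)\le\rho\eta$ for all $\beta\in\B(\D;R,\eta)$.
\end{lemma}
\begin{proof}
Expanding the variance gives $\Var(F_\beta\mid H)\le\sum_{u,v}c_{uv}\ell_u(\beta)\ell_v(\beta)$. A symmetric non-negative
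matrix with row sums at most $\rho$ has spectral norm at most $\rho$.
\end{proof}

\begin{lemma}\label{lem:greedy}
Assume (A3) with $e/4$ in place of $\eps/4$. Let $R=8\sqrt k/e$ and $\eta>0$. For every dictionary $\D$ there is a set
$T\subseteq[p]$ with
\[
|T|\le256\,s\,\lceil s/\eta\rceil\,k\,e^{-4}
\]
such that every $f\in\D$ with $\supp f\cap T=\emptyset$ is $e$-representable in $\D$.
\end{lemma}
\begin{proof}
Let $\theta=e^2/4$. For features $g_1,\dots,g_t$, let $A=I+\sum_lm_{g_l}\otimes m_{g_l}$, an operator on $L^2(H)$. The ridge
regression identity reads
\begin{equation}\label{ridge}
\langle m_f,A^{-1}m_f\rangle=\min_{\beta\in\mathbb{R}^t}\Big\{\Big\|m_f-\sum_l\beta_lm_{g_l}\Big\|^2+\|\beta\|_2^2\Big\}.
\end{equation}
A \emph{run} starts from the empty list. As long as there is an $f\in\D$ for which \eqref{ridge} exceeds $\theta$ and whose
support is disjoint from all supports selected so far, in this run or an earlier one, it appends $f$ to the list.

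Consider a run of length $t$, and let $\Gamma$ be the Gram matrix of $m_{g_1},\dots,m_{g_t}$. Appending $f$ multiplies
$\det(I+\Gamma)$ by one plus \eqref{ridge}. Hence $\log\det(I+\Gamma)\ge t\log(1+\theta)\ge t\theta/2$. The supports are
disjoint, so (A3) provides a subspace. Projecting on it and on its orthogonal complement gives $\Gamma=\Gamma_1+\Gamma_2$ with
both terms positive semi-definite. Here $\Gamma_1$ has rank at most $k$ and trace at most $t$, and $\Gamma_2$ has trace at most
$te^2/16=t\theta/4$. By concavity of $\log\det$,
\[
\log\det(I+\Gamma)\le\log\det(I+\Gamma_1)+\operatorname{tr}\Gamma_2\le k\log(1+t/k)+t\theta/4\le\sqrt{kt}+t\theta/4 .
\]
It follows that $t\le16k/\theta^2=256ke^{-4}$.

Perform $J_0=\lceil s/\eta\rceil$ runs and let $T$ be the union of all selected supports. Let $f\in\D$ have support disjoint
from $T$. Then \eqref{ridge} is at most $\theta$ at the end of each run. So each run provides coefficients with approximation
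error at most $e/2$ and $\|\beta\|_2^2\le\theta$. They satisfy $\|\beta\|_1\le\sqrt{t\theta}\le R$ and
$\sum_v\ell_v(\beta)^2\le s\theta\le s$. Average these $J_0$ vectors. The bounds on the error and on the $\ell_1$-norm are
preserved. Since different runs use disjoint sets of variables, the average has $\sum_v\ell_v^2\le s/J_0\le\eta$.
\end{proof}

\begin{lemma}\label{lem:reg}
Assume (A2), $R\ge1$ and $\rho\eta\le e^4/64$. Solve \eqref{reg} to accuracy $e^2/16$ on a fold of size at least
$CR^2se^{-4}\log(pq/\alpha)$. With probability at least $1-\alpha/10$, for every dictionary $\D$ and every feature $f$ that is
$e$-representable in $\D$,
\[
\E(G_f-m_f(H))^2\le e^2 .
\]
For every $f$, representable or not, $G_f$ is within $e$ in $L^2$ of a $[0,1]$-valued function of $H$.
\end{lemma}
\begin{proof}
For the last claim take the function $\clip(\E[F_{\hat\beta_f}\mid H])$ and apply Lemma \ref{lem:var}.

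There are at most $(2pq)^s$ features, all bounded by one. For $y\in\{0,1\}$, the loss $x\mapsto\varphi(x)-yx$ is $1$-Lipschitz
and vanishes at zero. We use symmetrisation, the contraction principle and the bounded differences inequality \cite{BLM}, with a
union bound over $f$. On a fold of size $n'$, they show that with probability $1-\alpha/10$ the empirical and expected losses differ
by at most $CR\sqrt{s\log(pq/\alpha)/n'}\le e^2/32$, uniformly over $f$ and over all $\beta$ with $\|\beta\|_1\le R$.

For $m\in[0,1]$ let $\mathcal{K}(x,m)=\int_m^x(\clip(t)-m)\,dt=\varphi(x)-\varphi(m)-m(x-m)$. Then
\[
\tfrac12(\clip(x)-m)^2\le\mathcal{K}(x,m)\le\tfrac12(x-m)^2 .
\]
The expected loss of $\beta$ equals
\[
\E\mathcal{K}(F_\beta,m_f)-\E\Cov(F_\beta,f\mid H)+\E[\varphi(m_f)-m_f^2].
\]
The last term does not depend on $\beta$. By Lemma \ref{lem:var}, the middle term is at most $\sqrt{\rho\eta}/2$ in absolute
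value. Let $\beta^*$ represent $f$, so that $\E(F_{\beta^*}-m_f)^2\le e^2/4+\rho\eta$. Comparing $\hat\beta_f$ with $\beta^*$
gives
\[
\E(G_f-m_f)^2\le\frac{e^2}{4}+\rho\eta+2\sqrt{\rho\eta}+4\cdot\frac{e^2}{32}+2\cdot\frac{e^2}{16}\le e^2 .\qedhere
\]
\end{proof}

\subsection{The Tests}

\begin{lemma}\label{lem:test}
Let $i\notin S$ and $U=S\cup\{i\}$ with $|U|\le s$. For each feature $f$ with support $U$, let $G_f\in[0,1]$ be a random
variable. Let $\bar V$ be the Brier risk of the predictor \eqref{pred}.
\begin{enumerate}
\item[(a)] If each $G_f$ is within $\eps$ in $L^1$ of a $[0,1]$-valued function of $H$, then $\bar V\ge V(i\mid S)-\lambda/25$.
\item[(b)] If $\E|G_f-m_f(H)|\le\eps$ for each $f$, then
$\E\|\hat g_{i\mid S}-\Prob(Y_i=\cdot\mid Y_S,H)\|_1\le\lambda/50$ and $|\bar V-V(i\mid S)|\le\lambda/25$.
\end{enumerate}
\end{lemma}
\begin{proof}
Positive vectors satisfy $\big\|a/\|a\|_1-a'/\|a'\|_1\big\|_1\le2\|a-a'\|_1/\|a\|_1$. Since $q\ge2$, the map
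$x\mapsto(x+\tau\one)/(\|x\|_1+q\tau)$ is therefore $(1/\tau)$-Lipschitz in $\ell_1$ on $[0,1]^q$. There are at most $q^s$ features
with support $U$. So replacing each $G_f$ by a variable within $\eps$ in $L^1$ changes the predictor by at most
$q^s\eps/\tau=\lambda/100$ in expected $\ell_1$-norm. Also, the Brier loss is $2$-Lipschitz in $\ell_1$ on the simplex.

In (a), the new predictor is a function of $(Y_S,H)$, so its risk is at least $V(i\mid S)$.

In (b), replace $G_f$ by $m_f(H)$, and write $\pi(y_S)=\Prob(Y_S=y_S\mid H)$ and $P=\Prob(Y_i=\cdot\mid Y_S,H)$. The new predictor
is $(\pi(Y_S)P+\tau\one)/(\pi(Y_S)+q\tau)$. Its $\ell_1$-distance to $P$ is at most $2q\tau/(\pi(Y_S)+q\tau)$. Given $H$, this has
mean at most $q^{|S|}\cdot2q\tau\le\lambda/100$. Both claims follow.
\end{proof}

By Hoeffding's inequality, on an evaluation fold of size $Cs\lambda^{-2}\log(p/\alpha)$ all the $\hat V(i\mid S)$ are within
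$\lambda/100$ of the corresponding risks, with probability $1-\alpha/10$. On this event, the two cases of the lemma give
\begin{equation}\label{acc}
\text{(a)}\quad\hat V(i\mid S)\ge V(i\mid S)-\lambda/20,\qquad\qquad\text{(b)}\quad|\hat V(i\mid S)-V(i\mid S)|\le\lambda/20 .
\end{equation}

\subsection{Proof of Theorem \ref{thm1}}
The sample size allows us to apply Lemma \ref{lem:reg} with $e=\eps$ to folds 1 and 3, and \eqref{acc} to folds 2 and 4. We work on
the intersection of these four events.

In case (a), apply Lemma \ref{lem:greedy} to $\D_1$ and to $\D_2$, and let $T$ be the union of the two sets obtained. Then
$|T|\le Q^Ck$. In case (b), every feature is representable in $\D_1\subseteq\D_2$, and we let $T=\emptyset$. In both cases
\eqref{acc}(a) holds for every risk that the algorithm computes, and \eqref{acc}(b) holds whenever $S\cup\{i\}$ is disjoint from $T$.
Consequently
\begin{equation}\label{acc2}
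|\hat\Delta(i,j\mid S)-\Delta(i,j\mid S)|\le\lambda/10\qquad\text{whenever }(S\cup\{i,j\})\cap T=\emptyset .
\end{equation}

\emph{Screening.} The difference $z$ of two probability vectors satisfies $\|z\|_2^2\le\|z\|_1$. Hence (A2) gives
\[
\Delta(i,j\mid\emptyset)\le\E\sum_{y,y'}|\Cov(\one\{Y_i=y\},\one\{Y_j=y'\}\mid H)|\le q^2c_{ij}.
\]
So for each $i$, at most $M$ nodes $j$ have $\Delta(i,j\mid\emptyset)\ge0.4\lambda$. By (A1), $\G$ has degree at most $M$.

Let $i\notin T$ and let $j$ be arbitrary. Apply \eqref{acc}(b) to $\hat V(i\mid\emptyset)$ and \eqref{acc}(a) to $\hat V(i\mid\{j\})$.
This gives $\hat\Delta(i,j\mid\emptyset)\le\Delta(i,j\mid\emptyset)+\lambda/10$. Hence $i$ is joined to at most $M$ nodes in step 2,
so no node outside $T$ triggers the deletion in that step.

Let $B$ consist of $T$, the neighbours of $T$ in $\G$, and $\bigcup_{v\in T}\N(v)$. Then $|B|\le(2M+1)|T|$. Let $i\notin B$. Since the
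relation $j\in\N(i)$ is symmetric, $\{i\}\cup\N(i)$ is disjoint from $T$. So \eqref{acc2} applies to every test run from $i$ in
step 4. Each neighbour $j$ of $i$ in $\G$ lies outside $T$, so (A1) and \eqref{acc2} show that $j\in\N(i)$.

\emph{Adjacencies.} Let $i,j\notin B$. If they are adjacent in $\G$, they are joined in step 2. All their statistics in step 4 are
at least $0.9\lambda$, so the edge is kept. Suppose that they are not adjacent in $\G$ but $j\in\N(i)$. By symmetry we may assume that
$j$ is not a descendant of $i$. Then $\pa(i)\subseteq\N(i)\setminus\{j\}$ and
$\hat\Delta(i,j\mid\pa(i))\le\lambda/4+\lambda/10<\lambda/2$, so the edge is deleted.

\emph{V-structures.} Let $(i,l,j)$ be an unshielded triple outside $B$, and let $S$ be the separating set recorded for $i,j$. Whether it
was recorded in step 2 or in step 4, one of $\hat\Delta(i,j\mid S)$ and $\hat\Delta(j,i\mid S)$ was below $\lambda/2$, and
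\eqref{acc2} applies to it. So $\min\{\Delta(i,j\mid S),\Delta(j,i\mid S)\}<\lambda$. By (A1), $l\notin S$ if and only if the triple is
a v-structure of $\G$. Thus the output is correct outside $B$, and $B=\emptyset$ in case (b). \qed

\subsection{Proof of Theorem \ref{thm2}}
Define, in this order,
\begin{equation}\label{tuning}
\begin{gathered}
\kappa_0=\kappa(\gamma/8),\quad e=\frac{\gamma\sqrt\eps}{40\kappa_0},\quad k'=\kappa(e/4),\quad R=\frac{8\sqrt{k'}}{e},\quad
\kappa_1=\kappa\Big(\frac{\gamma}{16R}\Big),\quad n_1=\Big\lceil\frac{100\kappa_1}{\eps}\Big\rceil,\\
\zeta=\frac{\eps^2}{200\,n_1\kappa_0^2},\quad\sigma=\min\Big\{\frac{e^2}{8},\frac{\gamma\eps\zeta}{6400\,n_1}\Big\},\quad
\eta=\frac{\sigma^2}{\rho},\quad b_0=256\,s\lceil s/\eta\rceil k'e^{-4}+1 .
\end{gathered}
\end{equation}
Take $n_0=(QRn_1/\zeta)^C$, and solve the regressions to accuracy $e^2/16$. If $\kappa\le k$, then $b_0$ and $n_0$ are at most
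$(Qk/\gamma)^C$. We will show that with probability at least $1-\alpha/2$,
\begin{equation}\label{goal}
\E|G_f-m_f(H)|\le\eps\qquad\text{for every feature }f.
\end{equation}
Then \eqref{acc}(b) holds for every risk, and the proof of Theorem \ref{thm1} applies with $T=\emptyset$.

\emph{Step 1: a small set of separating features.} The indicators of the cells of diameter $e/4$ span a space that verifies the
hypothesis of Lemma \ref{lem:greedy} with rank $k'$. By Lemmas \ref{lem:greedy} and \ref{lem:reg}, there is a set $T_0$ with $|T_0|<b_0$
such that $\E(\Phi_f-m_f)^2\le e^2$ for all $f\in\D_0$ supported outside $T_0$.

Consider two cells of the partition of diameter $\gamma/8$ that contain points $a,a'$ with $\dist(a,a')>\eps/10$. By (A5) and since
$b\ge b_0$, some $f\in\D_0$ supported outside $T_0$ has $|m_f(a)-m_f(a')|\ge\gamma$. Its values on the two cells then differ by at least
$3\gamma/4$. Choosing one such $f$ for each such pair of cells gives a set $\mathcal{S}$ of at most $\kappa_0^2$ features. This set is
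used only in the analysis.

Call $(H,Y)$ \emph{typical} if $|\Phi_f(Y)-m_f(H)|\le\gamma/8$ for all $f\in\mathcal{S}$. By Chebyshev's inequality, this fails with
probability at most $64\kappa_0^2e^2/\gamma^2=\eps/25$. Call two observations a \emph{far pair} if both are typical and
$\dist(H,H')>\eps/10$. A far pair satisfies $|\Phi_f(Y)-\Phi_f(Y')|\ge\gamma/2$ for some $f\in\mathcal{S}$.

\emph{Step 2: the set $J$.} Each addition to $J$ removes a fraction at least $\zeta$ of the pairs from the event $\{D_J<\gamma/2\}$. So
$|J|\le1/\zeta$. Apply Hoeffding's inequality with a union bound over the at most $(2pq)^{1+1/\zeta}$ choices of $(J,f)$. With
probability $1-\alpha/10$, at termination $\Prob(D_J<\gamma/2\le|\Phi_f(Y)-\Phi_f(Y')|)\le2\zeta$ for every $f\in\D_0$. Hence two
independent observations satisfy
\begin{equation}\label{far}
\Prob(\text{far pair and }D_J<\gamma/2)\le2\kappa_0^2\zeta .
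\end{equation}

\emph{Step 3: the centres.} Let $\mu_f(H)=\clip(\E[F_{\hat\beta_f}\mid H])$ and $\nu=\max_{f\in J}|\Phi_f(Y)-\mu_f(H)|$. Lemma
\ref{lem:var} gives
\[
\E\nu\le\sigma/\zeta\le\gamma\eps/(6400\,n_1),\qquad\text{so that}\qquad\Prob(\nu>\gamma/32)\le\eps/200 .
\]
Since $\|\hat\beta_f\|_1\le R$, each $\mu_f$ varies by at most $\gamma/16$ on a cell of diameter $\gamma/(16R)$. So two observations in
the same such cell, both with $\nu\le\gamma/32$, are within $D_J$-distance $\gamma/8$.

Take a random list and a new observation. The probability that no member of the list lies in its cell is
$\sum_c\Prob(c)(1-\Prob(c))^{n_1}\le\kappa_1/n_1\le\eps/100$, where $c$ runs over the cells. If there is such a member, the first one
has the law of an observation conditioned on that cell. Averaging over cells, it has $\nu>\gamma/32$ with probability at most
$\eps/200$. So a random list leaves on average a mass of at most $\eps/50$ at distance more than $\gamma/8$. By Markov's inequality, each list
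leaves at most $\eps/25$ with probability at least $1/2$. The fresh fold estimates these masses to within $\eps/100$. Hence with probability
$1-\alpha/5$ the chosen list satisfies $\Prob(Z=0)\le\eps/10$.

\emph{Step 4: the label nearly determines $m_f(H)$.} Let $(H',Y')$ be a conditionally independent copy of $(H,Y)$ given $Z$. Then
\[
\E|m_f(H)-\E[m_f\mid Z]|\le\E|m_f(H)-m_f(H')|\le\frac{\eps}{10}+\frac{2\eps}{25}+\Prob(\text{far pair}).
\]
The label $0$ contributes at most $\eps/10$ to the last probability. The labels $z\ge1$ with $\Prob(Z=z)<\eps/(10n_1)$ together contribute at
most $\eps/10$. Any other label $z$ contributes
\[
\Prob^{\otimes2}(\text{far pair},\,Z=Z'=z)\,/\,\Prob(Z=z),
\]
where $\Prob^{\otimes2}$ refers to two independent labelled observations. Equal non-zero labels imply $D_J\le2\gamma/5$. So by \eqref{far},
these labels together contribute at most $(10n_1/\eps)\cdot2\kappa_0^2\zeta=\eps/10$. Altogether,
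$\E|m_f(H)-\E[m_f\mid Z]|\le\eps/2$.

\emph{Step 5: the label creates almost no selection bias.} Let $\bar Z$ be the label obtained with the same radius and the same centres when
$(\Phi_f(Y))_{f\in J}$ is replaced by $(\mu_f(H))_{f\in J}$. This replacement changes the distance to each centre by at most $\nu$. The radius
is uniform on an interval of length $3\gamma/40$, so
\[
\Prob(Z\ne\bar Z)\le\frac{40\,n_1\E\nu}{3\gamma}\le\frac{\eps}{480}.
\]
Now $\bar Z$ is a function of $H$ and the radius, and $f-m_f(H)$ has mean zero given these. Therefore
\[
\E\big|\E[f-m_f\mid Z]\big|=\sum_z\big|\E[(f-m_f)(\one\{Z=z\}-\one\{\bar Z=z\})]\big|\le2\,\Prob(Z\ne\bar Z)\le\eps/4 .
\]

\emph{Step 6: sampling error.} With probability $1-\alpha/10$, all the probabilities $\Prob(Z=z)$ and $\Prob(f=1,Z=z)$ are estimated to within
$u=\eps/(8(n_1+1))$. Each label then contributes at most $2u$ to $\E|G_f-\E[f\mid Z]|$, which is therefore at most $\eps/4$. Steps 4--6 give
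\eqref{goal}. \qed

\subsection{Proof of Corollary \ref{cor}}
Let $K=K_i(x\mid X_{\pa(i)},H)$. By \eqref{model}, $\E[\psi(X)\mid do(X_i=x)]=\E[\one\{X_i=x\}\psi(X)/K]$. Since $K\ge\vartheta$,
\[
\big|1/\max\{\hat g_{i\mid\pa(i)}(x),\vartheta\}-1/K\big|\le|\hat g_{i\mid\pa(i)}(x)-K|/\vartheta^2 .
\]
For $i\notin B$, the set $\{i\}\cup\pa(i)$ lies in $\{i\}\cup\N(i)$ and is disjoint from $T$. So Lemma \ref{lem:test}(b) applies. \qed

\subsection{Proof of Theorem \ref{thm3}}
Group the variables into $N=p/2$ pairs with values in $\{\pm1\}^2$, independent given $H$. An \emph{edge pair} is a network $X\to X'$ with law
$P_0(x,x')=(1+xx'/4)/4$, not depending on $H$. A pair \emph{driven by a sign} $\omega(H)$ has no edge: its two variables are independent given
$H$, each with mean $\omega/2$. Its conditional law is
\[
P_0(x,x')\,\big(1+\omega\,\chi(x,x')\big),\qquad\chi(x,x')=\frac{(x+x')/2}{1+xx'/4},
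\]
where $|\chi|\le1$ and $\chi$ has mean zero under $P_0$. So a pair driven by a uniform sign has marginal law $P_0$. Every model made of such
pairs satisfies (A1) with $\lambda=2(1/8)^2=1/32$. It satisfies (A2) with $c_{uv}=1/4$ for $u,v$ in the same pair and $c_{uv}=0$ otherwise. The
\emph{null model} has only edge pairs and a constant $H$.

(a) Let the first $m$ pairs be driven by independent uniform signs and let the others be edge pairs. Among features with disjoint supports, at most
$2m$ have non-constant $m_f$. So (A3) holds with rank $2m+1$. The observed law is that of the null model. On each of the $m$ pairs, any output is
wrong for one of the two models. Hence for one of them it is wrong on at least $m/2$ pairs with probability at least $1/2$. The set $B$ must meet
each of these pairs.

(b) Let $H$ be uniform on $[k]$ and let pair $j$ be driven by $\omega_j(H)$, for every $j\le N$. Draw the table $(\omega_j(a))$ uniformly at random.
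The $n$ observations have distinct classes except with probability $n^2/(2k)\le1/8$. In that case, averaged over the table, they have the law of a
null sample. Every output is wrong on at least $N/2$ pairs either for the null model or for the empty graph. The two probabilities of this event sum to
at least $7/8$, so one of them is at least $7/16$. In the second case we can fix a table for which this bound holds.

(c) We adapt the Fourier argument for parities \cite{BFJKMR}. Let $k=2^h$ and $m=\lfloor k^{1/w}/3\rfloor$, and draw $z_1,\dots,z_m$ uniformly from
$\mathbb{F}_2^h$. For large $k$, the probability that some non-empty set of at most $w$ of them sums to zero is at most $(m+1)^w/k\le1/2$. The
probability that some $a\neq0$ has $\langle a,z_l\rangle=1$ for fewer than $m/4$ indices $l$ is at most $k\exp(-m/8)<1/2$. Fix vectors for which neither
event occurs.

For an injection $\iota:[m]\to[N]$, let $H$ be uniform on $\mathbb{F}_2^h$, drive pair $\iota(l)$ by $(-1)^{\langle H,z_l\rangle}$, and let the other
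pairs be edge pairs. Any two classes differ by $1/2$ on at least $m/2\ge k^{1/w}/8$ variables, so (A5) holds. The graph differs from that of the null
model. For $A\subseteq[N]$, let $\chi_A$ be the product of $\chi$ over the pairs in $A$. The likelihood ratio with respect to the null model is
$1+\sum_A\chi_{\iota(A)}$. The sum runs over the non-empty $A\subseteq[m]$ with $\sum_{l\in A}z_l=0$, and each of these has $|A|>w$.

The functions $\chi_A$ are orthogonal under the null model and have norm at most one. So $\sum_{A\subseteq[N]}(\E_0\,\phi\chi_A)^2\le1$ whenever
$|\phi|\le1$. Let $N\ge2m$ and choose $\iota$ uniformly at random. Then $\iota(A)$ is a uniform subset of size $|A|$. By the Cauchy--Schwarz inequality, the
mean over $\iota$ of $(\E_\iota\phi-\E_0\phi)^2$ is at most $4^m/\binom{N}{w+1}$.

Answer every query with $\E_0\phi$. The queries then do not depend on $\iota$. By Markov's inequality and a union bound, the probability that some answer
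is invalid for the model $\iota$ is at most $4^mp^{3w/4}/\binom{N}{w+1}$, which tends to zero as $p\to\infty$. So the success probabilities in the null
model and in a random model $\iota$ sum to at most $1+o(1)$. \qed

\subsection{Proof of Proposition \ref{prop}}
Generate two networks on $\G$ in topological order, using a maximal coupling at each node. Suppose that the first uses the kernels $K_v(\cdot\mid\cdot,a)$,
and that the kernels of the second differ from them by at most $\delta_v$ in total variation when given the same parent values. The probabilities $\pi_v$ that
the two copies of $X_v$ differ satisfy $\pi\le\delta+W\pi$. Hence
\begin{equation}\label{coupling}
\pi\le D\delta .
\end{equation}

Fix $H=a$ and write a feature $f$ as a sum of martingale differences by revealing the $X_w$ in topological order. Apply \eqref{coupling} to two copies that
share the past of $w$ and differ at $w$. This shows that, given the past, the difference at $w$ ranges over an interval of length at most
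$\sum_{u\in\supp f}D_{uw}$. Differences at distinct nodes are orthogonal, so the Cauchy--Schwarz inequality gives (A2) with $c=DD^{T}/4$. The row sums of this
matrix are at most $\rho_0^2$.

By \eqref{coupling} again, if the kernels are $L$-Lipschitz in $H$ for some metric, then each $m_f$ is $s\rho_0L$-Lipschitz. Claims (i) and (ii) follow by
taking the span of the indicators of the classes, or of the cells of a grid.

For (iii), expand $m_f$ in Hermite polynomials. The squared norm of the part of degree above $\ell$ is at most
$\E\|\nabla m_f\|_2^2/(\ell+1)\le(s\rho_0L)^2/(\ell+1)\le\eps^2/16$. The polynomials of degree at most $\ell$ form a space of dimension at most $(h+1)^\ell$.

For (iv), note that $WD\one=D\one-\one\le(1-1/\rho_0)D\one$. Hence $\sum_{l>t}W^l\one=W^{t+1}D\one\le\rho_0(1-1/\rho_0)^{t+1}\one$. Let $A$ be the set of nodes
with a directed path of length at most $t$ to $\supp f$, so that $|A|\le s(d+1)^t$. Set the indices of all nodes outside $A$ to zero. By \eqref{coupling}, this
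changes $m_f$ by at most $sL\rho_0(1-1/\rho_0)^{t+1}$, which is at most $\eps/8$ for a suitable $t$. What remains is an $s\rho_0L$-Lipschitz function of the $r|A|$
other indices, defined on the whole cube $[-1,1]^{r|A|}$. Tensor-product Bernstein polynomials approximate it uniformly to within $\eps/8$, with a total degree
$\ell$ that depends only on $r,d,\rho_0,L$ and $\eps$. The indices are linear in $H$, so the approximation is a polynomial of degree at most $\ell$ in $H$. \qed

\begin{thebibliography}{99}
\bibitem{APS} Y. Abbasi-Yadkori, D. P\'al and C. Szepesv\'ari. Improved algorithms for linear stochastic bandits. \emph{NeurIPS}, 2011.
\bibitem{DeCAM} R. Agrawal, C. Squires, N. Prasad and C. Uhler. The DeCAMFounder: nonlinear causal discovery in the presence of hidden variables. \emph{J. R. Stat. Soc. B}, 85, 2023.
\bibitem{AHHK} A. Anandkumar, D. Hsu, F. Huang and S. Kakade. Learning mixtures of tree graphical models. \emph{NeurIPS}, 2012.
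\bibitem{SDID} D. Arkhangelsky, S. Athey, D. Hirshberg, G. Imbens and S. Wager. Synthetic difference-in-differences. \emph{Amer. Econ. Rev.}, 111, 2021.
\bibitem{AHW} P. Auer, M. Herbster and M. Warmuth. Exponentially many local minima for single neurons. \emph{NeurIPS}, 1995.
\bibitem{BFJKMR} A. Blum, M. Furst, J. Jackson, M. Kearns, Y. Mansour and S. Rudich. Weakly learning DNF and characterizing statistical query learning using Fourier analysis. \emph{STOC}, 1994.
\bibitem{BLM} S. Boucheron, G. Lugosi and P. Massart. \emph{Concentration Inequalities}. Oxford University Press, 2013.
\bibitem{CKR} G. Calinescu, H. Karloff and Y. Rabani. Approximation algorithms for the 0-extension problem. \emph{SIAM J. Comput.}, 34, 2005.
\bibitem{CPW} V. Chandrasekaran, P. Parrilo and A. Willsky. Latent variable graphical model selection via convex optimization. \emph{Ann. Statist.}, 40, 2012.
\bibitem{CCKR} J.-R. Chazottes, P. Collet, C. K\"ulske and F. Redig. Concentration inequalities for random fields via coupling. \emph{Probab. Theory Related Fields}, 137, 2007.
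\bibitem{Colombo} D. Colombo, M. Maathuis, M. Kalisch and T. Richardson. Learning high-dimensional directed acyclic graphs with latent and selection variables. \emph{Ann. Statist.}, 40, 2012.
\bibitem{Feng} Y. Feng. Causal inference in possibly nonlinear factor models. arXiv:2008.13651.
\bibitem{Ferman} B. Ferman. On the properties of the synthetic control estimator with many periods and many controls. \emph{J. Amer. Statist. Assoc.}, 116, 2021.
\bibitem{FNM} B. Frot, P. Nandy and M. Maathuis. Robust causal structure learning with some hidden variables. \emph{J. R. Stat. Soc. B}, 81, 2019.
\bibitem{Gordon} S. Gordon, B. Mazaheri, Y. Rabani and L. Schulman. Causal inference despite limited global confounding via mixture models. \emph{CLeaR}, 2023.
\bibitem{GKS} J. Grimmer, D. Knox and B. Stewart. Na\"ive regression requires weaker assumptions than factor models to adjust for multiple cause confounding. \emph{J. Mach. Learn. Res.}, 24, 2023.
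\bibitem{Kearns} M. Kearns. Efficient noise-tolerant learning from statistical queries. \emph{J. ACM}, 45, 1998.
\bibitem{IDA} M. Maathuis, M. Kalisch and P. B\"uhlmann. Estimating high-dimensional intervention effects from observational data. \emph{Ann. Statist.}, 37, 2009.
\bibitem{Mazaheri} B. Mazaheri, S. Gordon, Y. Rabani and L. Schulman. Causal discovery in mixtures of populations. \emph{UAI}, 2026. arXiv:2311.07454.
\bibitem{Meek} C. Meek. Causal inference and causal explanation with background knowledge. \emph{UAI}, 1995.
\bibitem{RSZ} J. Ramsey, P. Spirtes and J. Zhang. Adjacency-faithfulness and conservative causal inference. \emph{UAI}, 2006.
\bibitem{RSVP} R. Shah, B. Frot, G.-A. Thanei and N. Meinshausen. Right singular vector projection graphs: fast high dimensional covariance matrix estimation under latent confounding. \emph{J. R. Stat. Soc. B}, 82, 2020.
\bibitem{SGS} P. Spirtes, C. Glymour and R. Scheines. \emph{Causation, Prediction, and Search}. MIT Press, second edition, 2000.
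\bibitem{SKKS} N. Srinivas, A. Krause, S. Kakade and M. Seeger. Gaussian process optimization in the bandit setting: no regret and experimental design. \emph{ICML}, 2010.
\bibitem{URBY} C. Uhler, G. Raskutti, P. B\"uhlmann and B. Yu. Geometry of the faithfulness assumption in causal inference. \emph{Ann. Statist.}, 41, 2013.
\bibitem{VP} T. Verma and J. Pearl. Equivalence and synthesis of causal models. \emph{UAI}, 1990.
\bibitem{WB} Y. Wang and D. Blei. The blessings of multiple causes. \emph{J. Amer. Statist. Assoc.}, 114, 2019.
\bibitem{WS} Y. Wang and R. Shah. Latent confounding in high-dimensional nonlinear models. arXiv:2508.06274.
\end{thebibliography}
\end{document}
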